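\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Center}{\operatorname{Center}}
\newcommand{\blank}{\,\cdot\,}
\newcommand{\inner}[2]{\langle #1 \,|\, #2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{goursat}{Goursat's Lemma}
\newtheorem*{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{step}{Step}
\newtheorem*{notation}{Notation}

\title[A short proof of the quantum Goursat lemma]{Conditional expectations and\\ a short proof of the quantum Goursat lemma}
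\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goursat's lemma reduces the subgroups of a direct product to isomorphisms between subquotients of the factors. Le-Nestour, P\'erez-Garc\'ia and Ruiz-de-Alarc\'on recently extended it to idempotent states on a tensor product of two finite-dimensional $C^*$-Hopf algebras, in order to classify the limits of renormalization flows of one-dimensional mixed states. We give a short, self-contained proof of their theorem. Both factors are mapped into the range of the conditional expectation defined by the state. One bimodule identity then yields the two subquotients, their normality, and an algebra anti-isomorphism between them. A comparison of two isometries gives both the compatibility with the comultiplications and the converse. Finally, we show that the correspondence is bijective, and that the Hopf hypothesis in the converse cannot be replaced by the centrality conditions alone.
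\end{abstract}

\maketitle

\section{Introduction}

A basic question about any notion of symmetry is how the symmetries of a composite system are built from those of its parts. For groups, the answer has been known since 1889 \cite{Goursat}.

\begin{goursat}
To give a subgroup of $G_1\times G_2$ is the same as to give subgroups $N_i\trianglelefteq K_i\leq G_i$, for $i=1,2$, and an isomorphism $K_1/N_1\to K_2/N_2$.
\end{goursat}

For finite quantum groups, that is, finite-dimensional $C^*$-Hopf algebras, idempotent states take the place of subgroups. On a finite group these states are the uniform measures on subgroups \cite{KI}, but Pal found quantum examples that come from no quantum subgroup \cite{Pal}. Baaj, Blanchard and Skandalis studied the corresponding objects as pre-subgroups, related them to coideal subalgebras, and described subquotients by pairs of them \cite{BBS}. Landstad and Van Daele attached quantum hypergroups to group-like projections \cite{LVD1}, and Franz and Skalski connected idempotent states with all of these notions \cite{FS1,FS2}. The analogous question for tensor products of subfactors has also received attention: intermediate subfactors that are not of product form are considered in Refs.~\cite{GX,Xu,Palcoux}.

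Idempotent states on a tensor product have recently appeared in the theory of tensor networks. Le-Nestour, P\'erez-Garc\'ia and Ruiz-de-Alarc\'on showed that they describe the limits of noisy renormalization flows of matrix product density operators, and classified them by the following quantum Goursat lemma \cite[Theorem~6.1]{LPR}.

\begin{mainresult}[Theorem~\ref{thm:main}]
An idempotent state on $A_1\otimes A_2$ amounts to a finite $*$-quantum hypergroup $H_i\subseteq A_i$ for each $i$, a central group-like projection $q_i\in H_i$ whose corner $Q_i=q_iH_iq_i$ is a $C^*$-Hopf algebra, and an anti-isomorphism $\lambda:Q_1\to Q_2$.
\end{mainresult}

The proof in Ref.~\cite{LPR}, the only one known to us, writes the data in terms of Haar integrals. It then checks invariance, centrality, invertibility, multiplicativity, comultiplicativity and the converse by separate calculations in Sweedler's notation, after a further series of calculations that construct the corner Hopf algebras. Our purpose is to replace these calculations with two observations.

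First, the state defines a conditional expectation onto a subalgebra $C\subseteq A_1\otimes A_2$, and the counits give homomorphisms $\pi_i:C\to A_i$. There are maps $T_i:A_i\to C$ in the opposite direction with
\[
   T_i(\pi_i(c)x)=c\,T_i(x),\qquad T_i(x\pi_i(c))=T_i(x)\,c .
\]
Everything in the direct implication except comultiplicativity is obtained by applying $\pi_1$ or $\pi_2$ to this identity and conjugating by the antipode. Second, idempotency of the state says that $V^\dagger W=\Id$ for two isometries $V$ and $W$, while comultiplicativity of $\lambda$ says that $V=W$. These conditions are equivalent, which finishes the direct implication and proves the converse at the same time.

The theorem and the data attached to a state are due to the authors of Ref.~\cite{LPR}. The commutation relations \eqref{eq:normal} and the inverse of $\lambda$ also occur in their proof. What is new here is the route through $C$ and the isometry argument. We use no result of Ref.~\cite{LPR}. Our only inputs are the standard facts in Remark~\ref{rem:standard} and the Schwarz inequality; what we need about idempotent states and hypergroups is known, and is proved again below.

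Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:idem} treats a single $C^*$-Hopf algebra. Section~\ref{sec:groups} explains the idea of the proof for finite groups. Section~\ref{sec:goursat} contains the proof, an example concerning the hypotheses of the converse, and the consequence for renormalization.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic framework}

\begin{definition}
A \emph{$C^*$-Hopf algebra} is a finite-dimensional $C^*$-algebra $A$ with a Hopf algebra structure $(\Delta,\varepsilon,S)$ in which $\Delta$ and $\varepsilon$ are unital $*$-homomorphisms. An \emph{anti-isomorphism} of $C^*$-Hopf algebras is a $*$-preserving linear bijection $\lambda$ that reverses products and is \emph{comultiplicative}: $\Delta\lambda=(\lambda\otimes\lambda)\Delta$.
\end{definition}

\begin{remark}\label{rem:standard}
The following facts are classical; see Refs.~\cite{KP,VD,Montgomery}.
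\begin{enumerate}
\item[(i)] The antipode $S$ is an involution that preserves $*$ and reverses both products and coproducts.
\item[(ii)] There is a non-zero projection $h\in A$, the \emph{Haar integral}, with $xh=hx=\varepsilon(x)h$ for all $x$. It is fixed by $S$, and $\Delta(h)$ is invariant under the flip. Hence $(S\otimes S)\Delta(h)=\Delta(h)$.
\item[(iii)] There is a state $\tau$, the \emph{Haar measure}, with $(\Id\otimes\tau)\Delta=\tau(\blank)1=(\tau\otimes\Id)\Delta$, and either equality characterizes it. It is a faithful trace with $\tau S=\tau$. Explicitly, $\tau=(\dim A)^{-1}\sum_a d_a\operatorname{Tr}_a$ on $A=\bigoplus_a\mathrm{Mat}_{d_a}(\mathbb C)$.
\end{enumerate}
By (iii), every anti-isomorphism of the underlying algebras preserves Haar measures. An anti-isomorphism of $C^*$-Hopf algebras also preserves units, counits and antipodes, since these are unique and $S^2=\Id$.
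\end{remark}

\begin{notation}
We write $\Delta(x)=x_{(1)}\otimes x_{(2)}$ and $\inner{x}{y}\coloneqq\tau(x^*y)$. For $f,g\in A^*$, put
\[
   fg\coloneqq(f\otimes g)\Delta,\qquad
   L_f\coloneqq(f\otimes\Id)\Delta,\qquad
   R_f\coloneqq(\Id\otimes f)\Delta .
\]
The coalgebra axioms and Remark~\ref{rem:standard}(i) give $L_fR_g=R_gL_f$, $\varepsilon L_f=\varepsilon R_f=f$, and
\begin{equation}\label{eq:slices}
   \Delta L_f=(L_f\otimes\Id)\Delta,\qquad
   \Delta R_f=(\Id\otimes R_f)\Delta,\qquad
   SL_fS=R_{f\circ S}.
\end{equation}
Moreover, $f^2=f$ if and only if $L_f^2=L_f$, and likewise for $R_f$.
\end{notation}

\begin{definition}
An \emph{idempotent state} is a positive unital functional $\omega$ with $\omega^2=\omega$. A \emph{group-like projection} is a non-zero self-adjoint projection $q$ with $\Delta(q)(1\otimes q)=q\otimes q$.
\end{definition}

\begin{lemma}\label{lem:basic}
For all $x,y\in A$ and $f\in A^*$,
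\begin{align}
   S(x_{(1)})\,\tau(x_{(2)}y)&=y_{(1)}\,\tau(xy_{(2)}),\label{eq:strong}\\
   \tau\big(S(L_f(h))\,y\big)&=\tau(h)f(y).\label{eq:fourier}
\end{align}
Every group-like projection satisfies $\varepsilon(q)=1$, $S(q)=q$ and
\begin{equation}\label{eq:qq}
   \Delta(q)(q\otimes q)=q\otimes q=(q\otimes q)\Delta(q).
\end{equation}
\end{lemma}

These identities are well known; their short proofs are in Appendix~\ref{app}.

\begin{definition}[\cite{LVD2}]
A \emph{finite $*$-quantum hypergroup} is a finite-dimensional $C^*$-algebra with a coassociative, unital, positive comultiplication, a counit that is a unital $*$-homomorphism, a faithful functional $\tau$ with $(\Id\otimes\tau)\Delta=\tau(\blank)1$, and an antimultiplicative linear map $S$ satisfying \eqref{eq:strong}.
\end{definition}

\subsection{Completely positive maps}

We use the Schwarz inequality together with its case of equality \cite{Choi}. If $E$ is a unital completely positive map between $C^*$-algebras, then $E(c^*c)\geq E(c)^*E(c)$. If equality holds for some $c$, then $E(xc)=E(x)E(c)$ for all $x$.

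\section{Idempotent states and their algebraic structure}\label{sec:idem}

Throughout this section, $\omega$ is an idempotent state on a $C^*$-Hopf algebra $A$, and we abbreviate $L\coloneqq L_\omega$ and $R\coloneqq R_\omega$.

\subsection{From idempotent states to conditional expectations}

The first proposition is contained in Refs.~\cite{FS1,FS2}. We prove it by the usual argument for fixed points of trace-preserving maps.

\begin{proposition}\label{prop:expectation}
The maps $L$ and $R$ are $\tau$-preserving conditional expectations onto unital $*$-subalgebras. Furthermore, $\omega(h)>0$, the element $p_\omega\coloneqq L(h)/\omega(h)$ is a group-like projection, and $\omega S=\omega$. In particular, $SLS=R$.
\end{proposition}

\begin{proof}
The map $R$ is unital, completely positive, idempotent and $\tau$-preserving. For $c\in R(A)$, the element $R(c^*c)-c^*c$ is positive and has trace zero, so it vanishes. Hence $R(xc)=R(x)c$ for all $x$ and, by taking adjoints, $R(cx)=cR(x)$. Thus $R$ is a conditional expectation onto a $*$-subalgebra. The same applies to $L$.

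The element $L(h)=R(h)$ is positive and has non-zero trace. For $c\in R(A)$ we have $cR(h)=R(ch)=\varepsilon(c)R(h)$. The choice $c=R(h)$ gives $R(h)^2=\omega(h)R(h)$. So $\omega(h)>0$, and $p\coloneqq p_\omega$ is a projection with $cp=\varepsilon(c)p$ for all $c\in R(A)$. Since $\Delta(p)\in A\otimes R(A)$ by \eqref{eq:slices}, it follows that $\Delta(p)(1\otimes p)=p\otimes p$. Finally, $\tau(xp)=\tau(R(x)p)=\omega(x)\tau(p)$, so $S(p)=p$ implies $\omega S=\omega$.
\end{proof}

\subsection{From group-like projections to finite \texorpdfstring{$*$}{*}-quantum hypergroups}

As $L$ and $R$ commute, $LR$ is the $\tau$-preserving conditional expectation onto the $*$-subalgebra
\[
   H\coloneqq(\omega\otimes\Id\otimes\omega)(\Delta\otimes\Id)\Delta(A)=L(A)\cap R(A).
\]

\begin{definition}\label{def:pair}
We call $(\omega,q)$ an \emph{admissible pair} if $q$ is a group-like projection of $A$ that lies in $H$. In that case we set
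\[
   Q\coloneqq qHq,\qquad
   \Pi(x)\coloneqq q\,LR(x)\,q,\qquad
   \Delta_Q\coloneqq(\Pi\otimes\Pi)\Delta|_Q,\qquad
   \tau_Q\coloneqq\tau|_Q/\tau(q).
\]
The pair is \emph{normal} if, for all $x\in A$,
\begin{equation}\label{eq:normal}
   qL(x)=L(x)q=qR(x)=R(x)q .
\end{equation}
\end{definition}

Explicitly, $\Delta_Q(x)=qx_{(1)}q\otimes\omega(x_{(2)})\,qx_{(3)}q$. If $q$ is central in $H$, the factors $q$ on the left may be dropped, which gives the formula used in Ref.~\cite{LPR}. For the next statement, compare Ref.~\cite{LVD1} and \cite[Proposition~4.23]{LPR}.

\begin{proposition}\label{prop:hypergroup}
Let $(\omega,q)$ be admissible. Then $\Pi$ is the orthogonal projection onto $Q$, it is completely positive, and
\begin{equation}\label{eq:Pi}
   \Pi(1)=q,\qquad \varepsilon\Pi=\omega,\qquad \Pi S=S\Pi,\qquad
   \Delta_Q\Pi=(\Pi\otimes\Pi)\Delta .
\end{equation}
With $\Delta_Q$, $\varepsilon|_Q$, $\tau_Q$ and $S|_Q$, the algebra $Q$ is a finite $*$-quantum hypergroup. Taking $q=1$, so is $H$.
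\end{proposition}

\begin{proof}
Since $LR$ is a $\tau$-preserving conditional expectation and $q\in H$, the map $\Pi$ is a completely positive projection onto $Q$, and
\begin{equation}\label{eq:orth}
   \tau(\Pi(x)y)=\tau(xy)\qquad\text{for all }x\in A,\ y\in Q .
\end{equation}
So $\Pi$ is orthogonal. The first three identities in \eqref{eq:Pi} follow from $\varepsilon(q)=1$, $S(q)=q$ and $SLS=R$. Next, $\Pi$ is unchanged when precomposed with $L$, with $R$ or with $x\mapsto qxq$. By \eqref{eq:slices} and \eqref{eq:qq}, the same is true of $(\Pi\otimes\Pi)\Delta$. This gives the fourth identity, which shows that $\Delta_Q$ is coassociative and unital. It is clearly positive.

For $x\in Q$, applying $\varepsilon\otimes\Id$ or $\Id\otimes\varepsilon$ to $\Delta_Q(x)$ gives $\Pi L(x)=x$ or $\Pi R(x)=x$, so $\varepsilon|_Q$ is a counit. For $x,y\in Q$, applying $\Pi$ to \eqref{eq:strong} and using \eqref{eq:orth} gives \eqref{eq:strong} for $\Delta_Q$. Its special case $x=q$ is the invariance of $\tau_Q$.
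\end{proof}

In particular, whenever $Q$ is a $C^*$-Hopf algebra, its Haar measure is $\tau_Q$. Let $A_q^*\coloneqq\{f(q\blank q):f\in A^*\}$, which is a subalgebra of $A^*$ by \eqref{eq:qq}.

\begin{corollary}\label{cor:normal}
If $(\omega,q)$ is normal, then $\Pi(x)$ is the common value in \eqref{eq:normal}, $Q$ is a $C^*$-Hopf algebra, and
\begin{equation}\label{eq:central}
   q\in\Center H,\qquad \omega\in\Center A_q^* .
\end{equation}
\end{corollary}

\begin{proof}
We have $\Pi(x)=qL(R(x))q=qR(R(x))=qR(x)$. The projection $q$ is central in $L(A)$ and in $R(A)$, hence in $H$, and $\Pi$ acts on both algebras as multiplication by $q$. By \eqref{eq:slices}, $\Delta(Q)\subseteq L(A)\otimes R(A)$. Therefore
\[
   \Delta_Q(x)=\Delta(x)(q\otimes q)=(q\otimes q)\Delta(x),
\]
which is multiplicative in $x\in Q$. The antipode axioms read $qS(x_{(1)})x_{(2)}q=\varepsilon(x)q=qx_{(1)}S(x_{(2)})q$, and so they hold. Finally, $\omega=\varepsilon\Pi\in A_q^*$, and every $f\in A_q^*$ satisfies $\omega f=f\circ L=f\circ R=f\omega$ by \eqref{eq:normal}.
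\end{proof}

\section{The finite-group case}\label{sec:groups}

This section only motivates the proof. Let $K\leq G_1\times G_2$ be finite groups, and let $C$ be the algebra of functions on the coset space $K\backslash(G_1\times G_2)$. Consider the orbits $O_1$ and $O_2$ of the base point under $G_1$ and $G_2$. With the notation of Goursat's Lemma, $O_i\cong N_i\backslash G_i$. The intersection $O_1\cap O_2$ is $N_1\backslash K_1$ when seen from the first orbit, and $N_2\backslash K_2$ when seen from the second. Since $K(g_1,e)=K(e,g_2)$ means $(g_1,g_2^{-1})\in K$, Goursat's isomorphism is this change of coordinates followed by inversion.

Let $\pi_i$ restrict a function to $O_i$. Let $T_i$ average a function on $G_i$ over $N_i$ and extend the result by zero outside $O_i$. Then $\pi_2T_1$ performs the change of coordinates on the overlap, and it respects products there because restriction does. All of these maps make sense for $C^*$-Hopf algebras.

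\section{The quantum Goursat lemma}\label{sec:goursat}

\subsection{Statement and proof}

Let $A_1$ and $A_2$ be $C^*$-Hopf algebras. For an admissible pair $(\phi_i,q_i)$ in $A_i$, we write $L_i$, $R_i$, $H_i$, $Q_i$ and $\Pi_i$ for the objects of Section~\ref{sec:idem}.

\begin{definition}\label{def:quintuple}
A \emph{Goursat quintuple} $(\phi_1,\phi_2,q_1,q_2,\lambda)$ consists of admissible pairs $(\phi_i,q_i)$ in $A_i$ such that $Q_1$ and $Q_2$ are $C^*$-Hopf algebras, and an anti-isomorphism of $C^*$-Hopf algebras $\lambda:Q_1\to Q_2$. We extend $\lambda$ to a map $A_1\to A_2$ by $\lambda(x)\coloneqq\lambda(\Pi_1(x))$.
\end{definition}

\begin{theorem}\label{thm:main}
The formula
\begin{equation}\label{eq:main}
   \phi(x\otimes y)=\frac{\tau(\lambda(x)y)}{\tau(\lambda(1))},
   \qquad x\in A_1,\ y\in A_2,
\end{equation}
defines a bijection from the Goursat quintuples onto the idempotent states on $A_1\otimes A_2$. In every Goursat quintuple, and for $i=1,2$, the algebra $H_i$ is a finite $*$-quantum hypergroup and the pair $(\phi_i,q_i)$ is normal. In particular,
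\[
   q_i\in\Center H_i,\qquad \phi_i\in\Center\,(A_i)^*_{q_i}.
\]
\end{theorem}

This contains both directions of \cite[Theorem~6.1]{LPR}. There the centrality conditions are also assumed in the converse, whereas here they are a consequence.

\begin{proof}
Let $k$ and $h$ be the Haar integrals of $A_1$ and $A_2$, and let $\{i,j\}=\{1,2\}$. In Steps~1--3, $\phi$ is a given idempotent state on $A_1\otimes A_2$.

\begin{step}[The bimodule identity]
By Proposition~\ref{prop:expectation}, $E\coloneqq L_\phi$ is a conditional expectation onto a $*$-subalgebra $C\subseteq A_1\otimes A_2$. The marginals $\psi_1\coloneqq\phi(\blank\otimes1)$ and $\psi_2\coloneqq\phi(1\otimes\blank)$ are idempotent states, so the same proposition gives $\psi_1(k),\psi_2(h)>0$ and group-like projections $q_i\coloneqq p_{\psi_i}$. Consider the $*$-homomorphisms $\pi_1\coloneqq\Id\otimes\varepsilon$ and $\pi_2\coloneqq\varepsilon\otimes\Id$, and define $T_i:A_i\to C$ by
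\[
   T_1(x)\coloneqq\frac{E(x\otimes h)}{\psi_2(h)},\qquad
   T_2(y)\coloneqq\frac{E(k\otimes y)}{\psi_1(k)} .
\]
For $b\in A_1\otimes A_2$ we have $b(x\otimes h)=\pi_1(b)x\otimes h$ and $(x\otimes h)b=x\pi_1(b)\otimes h$, and similarly for $k\otimes y$. Since $E$ is a $C$-bimodule map,
\begin{equation}\label{eq:key}
   T_i(\pi_i(c)x)=c\,T_i(x),\qquad T_i(x\pi_i(c))=T_i(x)\,c
   \qquad(c\in C,\ x\in A_i).
\end{equation}
Put $\phi_i\coloneqq\varepsilon T_i$, which is a state on $A_i$, and put $L_i\coloneqq L_{\phi_i}$ and $\theta_i\coloneqq\pi_jT_i:A_i\to A_j$. From $E(x\otimes h)=\phi(x_{(1)}\otimes h_{(1)})\,x_{(2)}\otimes h_{(2)}$ and its analogue for $k\otimes y$, we read off
\begin{equation}\label{eq:read}
   \pi_iT_i=L_i,\qquad \theta_i(1)=q_j,\qquad
   \theta_1(x)=\frac{\phi(x\otimes h_{(1)})\,h_{(2)}}{\psi_2(h)} .
\end{equation}
Both $\phi$ and $\Delta(h)$ are invariant under $S\otimes S$. Hence $\theta_1$ commutes with $S$, and by symmetry so does $\theta_2$.
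\end{step}

\begin{step}[The pairs are normal]
Set $x=1$ in \eqref{eq:key} and apply $\pi_i$ or $\pi_j$. This gives
\begin{equation}\label{eq:two}
   L_i(\pi_i(c))=\pi_i(c),\qquad
   \theta_i(\pi_i(c))=\pi_j(c)\,q_j=q_j\,\pi_j(c)
   \qquad(c\in C).
\end{equation}
So $L_i$ fixes $\pi_i(C)$ pointwise, and $\pi_i(C)$ contains the ranges of $L_i=\pi_iT_i$ and $\theta_j=\pi_iT_j$. It follows that $L_i^2=L_i$, so $\phi_i$ is an idempotent state. It also follows that $L_i(q_i)=q_i$, and then $R_i(q_i)=SL_iS(q_i)=q_i$. Thus $(\phi_i,q_i)$ is admissible.

Now take $c=T_j(y)$ in the second identity of \eqref{eq:two}:
\[
   \theta_i\theta_j(y)=L_j(y)\,q_j=q_j\,L_j(y)\qquad(y\in A_j).
\]
The map $\theta_i\theta_j$ commutes with $S$, so conjugating by $S$ gives
\[
   \theta_i\theta_j(y)=q_j\,R_j(y)=R_j(y)\,q_j .
\]
Hence $(\phi_j,q_j)$ is normal. By Corollary~\ref{cor:normal}, $Q_j$ is a $C^*$-Hopf algebra and
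\begin{equation}\label{eq:inverse}
   \theta_i\theta_j=\Pi_j .
\end{equation}
\end{step}

\begin{step}[The algebra anti-isomorphism]
Take $c=T_i(1)$ in \eqref{eq:key}, so that $\pi_i(c)=1$, and apply $\pi_j$. We obtain $\theta_i(x)=q_j\theta_i(x)$. As $L_j$ fixes $\theta_i(x)$, this means $\Pi_j\theta_i=\theta_i$. By \eqref{eq:inverse}, $\theta_1$ and $\theta_2$ therefore restrict to mutually inverse bijections between $Q_1$ and $Q_2$, and
\[
   \theta_1\Pi_1=\theta_1\theta_2\theta_1=\Pi_2\theta_1=\theta_1 .
\]
By \eqref{eq:two}, $\theta_1$ is a $*$-homomorphism on $\pi_1(C)$, which contains $Q_1$. So $\lambda\coloneqq S\theta_1$ restricts to a $*$-algebra anti-isomorphism $Q_1\to Q_2$, and $\lambda=\lambda\Pi_1$.

Finally, \eqref{eq:fourier} with $f=\phi(x\otimes\blank)$ and the last formula in \eqref{eq:read} give
\[
   \psi_2(h)\,\tau(\lambda(x)y)=\tau(h)\,\phi(x\otimes y).
\]
Dividing by the case $x=1$, $y=1$ yields \eqref{eq:main}.
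\end{step}

\begin{step}[Comultiplicativity and the converse]
Now let $(\phi_i,q_i)$ be any admissible pairs for which the $Q_i$ are $C^*$-Hopf algebras. Let $\lambda:Q_1\to Q_2$ be any $*$-algebra anti-isomorphism, extended by $\lambda=\lambda\Pi_1$, and define $\phi$ by \eqref{eq:main}. We claim that \emph{$\phi$ is a state, and it is idempotent if and only if $\lambda$ is comultiplicative}.

Give $Q_1$, $Q_2$ and $Q_2\otimes Q_2$ the inner products of their own Haar measures. By \eqref{eq:orth},
\[
   \phi=\beta\circ(\Pi_1\otimes\Pi_2),\qquad\text{where}\quad
   \beta(x\otimes y)\coloneqq\tau_{Q_2}(y\lambda(x))\quad\text{on }Q_1\otimes Q_2 .
\]
The functional $\beta$ is the vector state of $q_2$ in the $*$-representation $(x\otimes y)\xi\coloneqq y\,\xi\,\lambda(x)$ of $Q_1\otimes Q_2$ on $Q_2$. The map $\Pi_1\otimes\Pi_2$ onto $Q_1\otimes Q_2$ is unital, positive and comultiplicative by Proposition~\ref{prop:hypergroup}. So $\phi$ is a state, and it is idempotent exactly when $\beta$ is.

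By Remark~\ref{rem:standard}, $\lambda$ preserves Haar measures. Hence the two maps $Q_1\to Q_2\otimes Q_2$ given by
\[
   V\coloneqq\Delta_{Q_2}\lambda,\qquad W\coloneqq(\lambda\otimes\lambda)\Delta_{Q_1}
\]
are trace-preserving $*$-antihomomorphisms, and so they are isometries. For $x,z\in Q_1$, the definitions give
\[
   \beta(x\otimes\lambda(z)^*)=\inner{z}{x},\qquad
   \beta^2(x\otimes\lambda(z)^*)=\inner{Vz}{Wx}.
\]
Thus $\beta^2=\beta$ if and only if $V^\dagger W=\Id$. This is equivalent to $V=W$, because
\[
   (V-W)^\dagger(V-W)=2\,\Id-V^\dagger W-W^\dagger V .
\]
The claim follows. It shows both that the data of Steps~1--3 form a Goursat quintuple and that every Goursat quintuple defines an idempotent state.
\end{step}

\begin{step}[Uniqueness]
Since $\tau$ is faithful, \eqref{eq:main} determines the map $\lambda/\tau(q_2):A_1\to A_2$ from $\phi$. Its kernel is $Q_1^\perp$ and its range is $Q_2$. So $\phi$ determines the orthogonal projections $\Pi_i$, then $q_i=\Pi_i(1)$ and $\phi_i=\varepsilon\Pi_i$, and finally $\lambda$. This proves bijectivity. In particular, every Goursat quintuple is the one built from its state in Steps~1--3, so its pairs are normal. The remaining assertions are Proposition~\ref{prop:hypergroup} and Corollary~\ref{cor:normal}.\qedhere
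\end{step}
\end{proof}

\subsection{On the hypotheses of the converse}

The converse in \cite[Theorem~6.1]{LPR} starts from an anti-isomorphism of $C^*$-Hopf algebras, so it presupposes that the $Q_i$ are Hopf algebras, as Definition~\ref{def:quintuple} does. One might expect this to follow from \eqref{eq:central} alone, and Corollary~4.24 of Ref.~\cite{LPR} can be read in that way. The following example, which plays no part in the proof above, shows that it does not. The direct implication in Ref.~\cite{LPR} is unaffected, because \eqref{eq:normal} is verified there.

\begin{example}
In the symmetric group $S_4$, with permutations composed from right to left, let $F$ be the stabilizer of $4$ and let $G$ be generated by $s=(1234)$. Each $\gamma\in S_4$ factors uniquely as $\gamma=tr=lb$ with $t,b\in F$ and $l,r\in G$. Draw it as a box $X_\gamma$ with top, right, left and bottom edges $t,r,l,b$.

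The boxes form a basis of a $C^*$-Hopf algebra $A$, the bicrossed product \cite{Kac,AN}. The product $XY$ stacks $X$ on top of $Y$, and is zero if the edges do not match. The adjoint is the inverse for stacking. The coproduct $\Delta(X)$ is the sum of $Y\otimes Z$ over all ways of cutting $X$ into a left box $Y$ and a right box $Z$. The boxes $X_t$ with $t\in F$ span a Hopf subalgebra $\mathbb C^F$. Sending $X_r$ to $r$ for $r\in G$, and all other boxes to zero, gives a Hopf $*$-homomorphism onto $\mathbb CG$.

Let $u=(12)$ and $v=s^2$. The subgroup $\{e,u\}\leq F$ gives the group-like projection $q=X_e+X_u$. The subgroup $\{e,v\}\leq G$ gives the idempotent state $\omega$ that equals $1$ on $X_e$ and $X_v$ and vanishes on the other boxes. Call an edge \emph{marked} if it lies in $\{e,u,v\}$. The maps $x\mapsto qx$, $x\mapsto xq$, $L$ and $R$ fix the boxes whose top, bottom, left and right edge, respectively, is marked, and annihilate the others. In particular, $(\omega,q)$ is admissible.

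If $X_\gamma$ has at least three marked edges, then $t$ and $r$, or $l$ and $b$, are both marked, so $\gamma\in\{e,u,v,uv,vu\}$. The boxes $X_e$, $X_u$ and $X_v$ have four marked edges. The other two have only two, since $uv=s\,(123)$ and $vu=(132)\,s^{-1}$. So no box has exactly three marked edges. Consequently $q$ commutes with $H$ and $qL(x)q=qR(x)q$ for all $x$, which gives \eqref{eq:central}.

However, $Q$ is spanned by $X_e$, $X_u$ and $X_v$, and the projection $X_e$ has $\tau_Q(X_e)=1/2$. By Remark~\ref{rem:standard}(iii), this is impossible in a three-dimensional $C^*$-Hopf algebra. Moreover, for $A_1=A$, $A_2=A^{\mathrm{op}}$ and $\lambda=\Id_Q$, the functional \eqref{eq:main} is not an idempotent state: otherwise, recovering the data as in Step~5 would make this a Goursat quintuple.
\end{example}

\subsection{Applications to renormalization trajectories}

In Ref.~\cite{LPR}, on-site noise is encoded by a map $F:A\to A$ with $\tau F=\tau$ for which $\phi_F(x\otimes y)\coloneqq\tau(F(x)y)$ is a state on $A\otimes A^{\mathrm{op}}$. Coarse-graining $n$ noisy sites replaces $\phi_F$ by $\phi_F^n$. A limit of these powers is an idempotent state with first marginal $\tau$, so the limiting maps are the following ones; compare \cite[Theorem~6.3]{LPR}.

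\begin{corollary}
A linear map $F:A\to A$ satisfies $\tau F=\tau$ and makes $\phi_F$ an idempotent state if and only if $F=\lambda/\tau(q_2)$ for a Goursat quintuple of $(A,A^{\mathrm{op}})$ with $q_1=1$. In that case $Q_1=H_1$ is a $C^*$-Hopf subalgebra of $A$, and $\lambda|_{Q_1}$ is an injective $*$-homomorphism into $A$ with $\lambda(1)=q_2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $A_1=A$ and $A_2=A^{\mathrm{op}}$. Since $\lambda$ preserves Haar measures, the first marginal of \eqref{eq:main} is $\tau_{Q_1}\Pi_1=\tau(q_1\blank)/\tau(q_1)$. This equals $\tau$ exactly when $q_1=1$. In that case normality gives $L_1=R_1=\Pi_1$, so $\Delta(Q_1)\subseteq Q_1\otimes Q_1$ by \eqref{eq:slices}. Finally, a map into $A^{\mathrm{op}}$ that reverses products is a map into $A$ that preserves them.
\end{proof}

\appendix

\section{Proofs of Section~\ref{sec:prelim}}\label{app}

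\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The invariance of $\tau$ and the antipode axiom give
\[
   S(x_{(1)})\,\tau(x_{(2)}y)
   =S(x_{(1)})\,x_{(2)}y_{(1)}\,\tau(x_{(3)}y_{(2)})
   =y_{(1)}\,\tau(xy_{(2)}),
\]
which is \eqref{eq:strong}. For $x=h$, using $(S\otimes S)\Delta(h)=\Delta(h)$, this becomes $h_{(1)}\tau(S(h_{(2)})y)=\tau(h)y$. Applying $f$ gives \eqref{eq:fourier}.

Now let $\Delta(q)(1\otimes q)=q\otimes q$. Applying $\varepsilon\otimes\Id$ gives $\varepsilon(q)=1$. Applying $a\otimes b\mapsto S(a)b$ then gives $q=S(q)q$, and the right-hand side is fixed by $S$. Multiplying the defining relation on the right by $q\otimes1$, and then taking adjoints, gives \eqref{eq:qq}.
\end{proof}

\end{document}
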